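\documentclass[reqno,11pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\e}{\epsilon}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\tf}{\tilde{f}}
\newcommand{\tF}{\tilde{F}}
\newcommand{\st}{{*}}

\title{A relative Szemer\'edi theorem for arbitrary patterns}
\author{Claude}
\date{Autonomous unpublished manuscript}

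\begin{document}

\begin{abstract}
A relative Szemer\'edi theorem carries a density theorem from an abelian group to a sparse pseudorandom subset. The usual proofs rely on the linear or polynomial shape of the pattern. We show that no algebraic shape is needed. For an arbitrary probability distribution on $k$-point patterns, the lower bound for the number of patterns in a dense set holds in the sparse setting, with the same constant. We assume a majorant with the correct correlations up to an order depending only on $k$, together with upper bounds for correlations of higher order. Neither hypothesis can be dropped.

It follows that every supersaturated density theorem for a sufficiently spread out family of patterns holds in multiplicative subgroups of $\FF_p$. For patterns of polylogarithmic size, and after the $W$-trick, it holds in the almost primes, and it holds in the primes for almost every dilate of the family. No further dilation is needed if the number of prime $s$-tuples exceeds the Hardy--Littlewood prediction by at most an exponential factor in $s$.
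\end{abstract}

\maketitle

\section{Introduction}

Green and Tao~\cite{GT08} found long arithmetic progressions in the primes by transferring Szemer\'edi's theorem from the integers to a sparse pseudorandom set. Conlon, Fox, and Zhao~\cite{CFZ} reduced the pseudorandomness required to a linear forms condition. Zhao~\cite{Zhao} then showed that, under this condition, Szemer\'edi's theorem can be transferred as a black box with no loss in the constant.

It is natural to ask which other density theorems can be transferred. Relative theorems are known for polynomial progressions~\cite{TZ08}, narrow progressions~\cite{TZ15,Shao}, and random linear configurations~\cite{GrT}, among others. In each case the algebraic shape of the pattern is used to bound the count by a Gowers-type norm. Even for two-point patterns, the Fourier-analytic method needs a restriction estimate, and L\^e~\cite{Le} asked to which intersective sets it applies. Some hypothesis is necessary, since Bienvenu, Griesmer, Le, and L\^e~\cite{BGLL} found an intersective set that avoids all differences of a dense subset of the primes. For arithmetic progressions, the bounds of~\cite{OAI} now give the Green--Tao theorem from density alone, but such bounds are not available for general patterns.

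For a \emph{random} host set, the algebra plays no role. The theorems of Conlon and Gowers~\cite{CG} and Schacht~\cite{Sch} apply to very general families of patterns. Their proofs, however, use the joint independence of a number of points that grows with the host set.

In this paper we prove a relative Szemer\'edi theorem for pseudorandom sets and an \emph{arbitrary} translation-invariant family of patterns. For example, the family may consist of the progressions with common difference in any given set. As in~\cite{Zhao}, the dense theorem is a black box and its constant is preserved. The hypotheses involve correlations of boundedly many points. When the family is spread out, they follow from estimates that do not mention the family at all, so that one pseudorandom set inherits all such density theorems at once.

The proof uses only the commutativity of the group. Sums of independent patterns form a grid, and inside this grid we construct a configuration that satisfies a H\"older-type inequality. This inequality yields both halves of the transference argument. The first is a dense model theorem that requires only \emph{upper} bounds on correlations. The second is a counting lemma whose hypothesis has order depending only on the number of points in the pattern.

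For the primes, sieve theory supplies the hypothesis of the counting lemma. It does not supply the upper bounds for the dense model theorem. We verify these for almost all dilates of the family. For a prescribed dilate our result on the primes remains conditional, although the conjecture it needs is only an upper bound for prime tuples.

\medskip

We state the results in \S\ref{sec:def} and prove the H\"older inequality in \S\ref{sec:holder}. The dense model theorem and the counting lemma follow in \S\ref{sec:dense} and \S\ref{sec:count}, and they are combined in \S\ref{sec:relsz}. We treat the primes in \S\ref{sec:primes}. In \S\ref{sec:ex} we show that both hypotheses of the main theorem are needed.

\section{Definitions and results}\label{sec:def}

\subsection*{Notation}
Throughout, $G$ is a finite abelian group and $[k]=\{1,\dots,k\}$. For real functions on $G$, the mean $\EE[f]$, the inner product $\langle f,g\rangle$, and the norms $\norm{f}_p$ refer to the uniform probability measure.

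A \emph{pattern distribution} is a probability measure $\mu$ on $G^J$, where $J$ is a finite set, usually $[k]$. Inside an expectation, $x$ is a uniform element of $G$, and $a,a^{(1)},a^{(2)},\dots$ are samples from $\mu$, all independent.

\medskip

For $J=[k]$, the density of patterns is measured by
\[
t_\mu(f_1,\dots,f_k)=\EE[f_1(x+a_1)\cdots f_k(x+a_k)],\qquad t_\mu(f)=t_\mu(f,\dots,f).
\]
Our black box is the best constant in the dense setting,
\[
c_\mu(\delta)=\min\{t_\mu(g) : g\colon G\to[0,1],\ \EE[g]\ge\delta\}\qquad(0<\delta\le1).
\]
For instance, let $\mu$ be the law of $(0,d,\dots,(k-1)d)$ with $d$ uniform in a set $D\subseteq\ZZ_N$. A lower bound on $c_\mu(\delta)$ is then a supersaturated form of Szemer\'edi's theorem with differences in $D$.

For a word $w\in J^n$ and a set $S\subseteq J^n$, write
\[
a_w=a^{(1)}_{w_1}+\dots+a^{(n)}_{w_n},\qquad t^S_\mu(f)=\EE\Bigl[\prod_{w\in S}f(x+a_w)\Bigr].
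\]

\begin{definition}[Grid conditions]\label{def:grid}
A function $\nu\colon G\to\RR_{\ge0}$ satisfies the \emph{$(n,\eta)$-grid condition} for $\mu$ if $\lvert t^S_\mu(\nu)-1\rvert\le\eta$ for all $S\subseteq J^n$. A function $f\colon G\to\RR_{\ge0}$ is \emph{$n$-bounded} for $\mu$ if $t_\mu^S(f)\le2$ for all $S\subseteq J^n$.
\end{definition}

Each condition implies the same condition for smaller $n$. To see this, append a fixed letter to every word and absorb the extra term into $x$.

\begin{example}
For $3$-term progressions with difference in $D$, the $(2,\eta)$-grid condition says that
\[
\EE\Bigl[\prod_{i,j=0}^2\nu(x+id+jd')\Big\vert x\in\ZZ_N,\ d,d'\in D\Bigr]
\]
is within $\eta$ of $1$, and that the same is true for every subset of the nine factors.
\end{example}

Here is our main theorem.

\begin{theorem}[Relative Szemer\'edi theorem for arbitrary patterns]\label{thm:main}
For every $k\ge2$ there are $C_k,\kappa_k>0$, and for every $0<\e\le1$ there is an integer $n=n(k,\e)$, such that the following holds. Let $\mu$ be any pattern distribution on $G^k$, let $K\ge1$ and $0\le\eta\le1$, and let $f\colon G\to\RR_{\ge0}$. Suppose that
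\begin{enumerate}
\item[(i)] $f\le K\nu$ for some $\nu$ satisfying the $(2^{2k-1},\eta)$-grid condition for $\mu$, and
\item[(ii)] $f$ is $n$-bounded for $\mu$.
\end{enumerate}
Put $E=C_kK^k(\e+\eta)^{\kappa_k}$. Then there is $\tf\colon G\to[0,1]$ with $\lvert\EE[f]-\EE[\tf]\rvert\le\e$ and $\lvert t_\mu(f)-t_\mu(\tf)\rvert\le E$. Moreover, if $\EE[f]\ge\delta$ with $0<\delta\le1$, then
\begin{equation}\label{eq:main}
t_\mu(f)\ge c_\mu(\delta)-E.
\end{equation}
\end{theorem}

Both hypotheses hold if $f\le\nu$ and $\nu$ satisfies the grid condition to high enough order. For ordinary arithmetic progressions, the theorem of~\cite{Zhao} needs no analogue of (ii). For general patterns such a hypothesis is unavoidable; see \S\ref{sec:ex}.

To check the hypotheses, we use only one parameter of $\mu$, its \emph{concentration}
\[
\rho(\mu)=\max_{i\ne j}\ \max_{d}\ \PP(a_i-a_j=d).
\]
For progressions with difference in $D\subseteq\ZZ_N$, with $N\ge k$ prime, we have $\rho(\mu)=1/\abs D$. Two distinct words $w,w'$ differ in some position. Conditioning on the patterns in all other positions gives
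\begin{equation}\label{eq:distinct}
\PP(a_w=a_{w'})\le\rho(\mu).
\end{equation}
So when $\rho(\mu)$ is small enough, it suffices to estimate $\EE[\nu(x+h_1)\cdots\nu(x+h_s)]$ for distinct $h_1,\dots,h_s$. Weil's bound does this for multiplicative subgroups.

\begin{corollary}\label{cor:subgroup}
For every $k\ge2$ and $\gamma>0$ there is $C$ such that the following holds. Let $p$ be prime, let $H\le\FF_p^\times$ have index $d\ge2$, and let $A\subseteq H$ have at least $\delta p/d$ elements, where $0<\delta\le1$. Then for every pattern distribution $\mu$ on $\FF_p^k$ with $\rho(\mu)\le d^{-C}$,
\[
\PP(x+a_1,\dots,x+a_k\in A)\ge(c_\mu(\delta)-\gamma)\,d^{-k}.
\]
\end{corollary}

We turn to the primes. For distinct integers $h_1,\dots,h_s$, let $\omega_p(h)$ be the number of classes they occupy modulo $p$, and let $\mathfrak S(h)=\prod_p(1-\omega_p(h)/p)(1-1/p)^{-s}$.

\begin{definition}
For $C_0\ge1$, \emph{hypothesis} $\mathrm{UB}(C_0)$ asserts that for all fixed $s$ and $B$,
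\[
\#\{y\in[N]: y+h_1,\dots,y+h_s\text{ are prime}\}\le(C_0^s+o(1))\,\mathfrak S(h)\frac{N}{\log^sN}
\]
as $N\to\infty$, uniformly over distinct integers $h_i$ with $\abs{h_i}\le\log^BN$.
\end{definition}

The uniform Hardy--Littlewood conjecture implies $\mathrm{UB}(1)$. The Selberg sieve gives the inequality with $2^ss!$ in place of $C_0^s$.

As usual, we remove the bias at small primes by the $W$-trick. Let $W$ be the product of the primes up to $\log\log N$. Given a probability measure $\mu$ on $\ZZ^k$, an \emph{$r$-dilate} is a tuple of $k$ distinct integers
\[
y+rWa_1,\ \dots,\ y+rWa_k
\]
with $y\in\ZZ$ and $a$ in the support of $\mu$.

\begin{theorem}\label{thm:primes}
Let $k\ge2$, $\gamma>0$, and $0<\delta<\delta'\le1$. There are constants $C$ and $u_0$ such that the following holds for every fixed $B>0$ and all large $N$. Let $\mu$ be a probability measure on the integer points of $[-\log^BN,\log^BN]^k$ with $\rho(\mu)\le\log^{-C}N$. Suppose that its reduction modulo each prime $M\ge\sqrt N$ satisfies $c_\mu(\delta)\ge\gamma$.
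\begin{enumerate}
\item[(a)] Every set containing at least a $\delta'$ proportion of the integers in $[N]$ with no prime factor up to $N^{1/u_0}$ contains a $1$-dilate.
\item[(b)] Let $R=N/\log^{B+C+3}N$. For all but $o(R)$ positive integers $r\le R$, every set of at least $\delta'\pi(N)$ primes in $[N]$ contains an $r$-dilate.
\item[(c)] If $\mathrm{UB}(C_0)$ holds, then every set of at least $C_0\delta'\pi(N)$ primes in $[N]$ contains a $1$-dilate.
\end{enumerate}
\end{theorem}

Parts (a) and (b) are unconditional and lose nothing in the density threshold. The exceptional set in (b) does not depend on the set of primes.

\section{A H\"older inequality for grids}\label{sec:holder}

A \emph{line} in $J^n$ is a word $\ell$ of length $n$ over $J\cup\{\st\}$ in which $\st$ occurs exactly once. We write $\ell(j)$ for the word obtained by replacing $\st$ with $j$. If $\st$ is in position $i$, put
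\[
e_\ell=\Bigl(x+\sum_{i'\ne i}a^{(i')}_{\ell_{i'}},\ a^{(i)}\Bigr)\in G\times G^J.
\]
Then $e_\ell$ has the same distribution as $(x,a)$. It describes a translated pattern whose $j$th point is $x+a_{\ell(j)}$.

Fix an even integer $m\ge2$, and suppose that $[r]\subseteq J$. Given families of lines $\cA_1,\dots,\cA_m$, define a new family by concatenation:
\[
[\cA_1,\dots,\cA_m]_r=\bigl\{\ell_1(r)\cdots\ell_{i-1}(r)\,\ell_i\,\ell_{i+1}(r)\cdots\ell_m(r) : i\in[m],\ \ell_1\in\cA_1,\dots,\ell_m\in\cA_m\bigr\}.
\]
Let $\cL_0=\{\st\}$ and $\cL_r=[\cL_{r-1},\dots,\cL_{r-1}]_r$. This is a family of lines in $J^{m^r}$, and we write $L_r=\abs{\cL_r}$.

\begin{example}
For $m=2$ we have $\cL_1=\{\st1,\ 1\st\}$ and
\[
\cL_2=\{\st121,\ \st112,\ 1\st21,\ 1\st12,\ 21\st1,\ 12\st1,\ 211\st,\ 121\st\}.
\]
\end{example}

The construction makes the points of types $1,\dots,r$ shared, and keeps all other points private.

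\begin{lemma}\label{lem:lines}
For $r\ge1$ we have $L_r=mL_{r-1}^m$. For $r\ge0$ the following hold.
\begin{enumerate}
\item[(a)] If $\ell,\ell'\in\cL_r$ and $j\ne j'$, then $\ell(j)\ne\ell'(j')$.
\item[(b)] The map $\ell\mapsto\ell(j)$ on $\cL_r$ is exactly $m$-to-one onto its image if $j\in[r]$, and it is injective if $j\notin[r]$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, all lines of $\cL_r$ are rearrangements of one another. This gives (a).

Part (b) is clear for $r=0$, so let $r\ge1$. By induction, $\ell\mapsto\ell(r)$ is injective on $\cL_{r-1}$. Hence the lines of $\cL_r$ correspond bijectively to the tuples $(i,\ell_1,\dots,\ell_m)$, which gives the formula for $L_r$. The $r$th point of such a line determines $\ell_1,\dots,\ell_m$ and does not depend on $i$. For $j\ne r$, its $j$th point determines $i$, by (a) for $\cL_{r-1}$. Knowing this point is therefore the same as knowing $i$, the word $\ell_i(j)$, and the lines $\ell_{i'}$ with $i'\ne i$. So (b) follows by induction.
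\end{proof}

The next lemma is the main tool of the paper. Its proof is in the spirit of the reflection arguments of Conlon and Lee~\cite{CL}. The parameter $z$ is included for the sake of the induction.

\begin{lemma}\label{lem:holder}
Let $z$ be a random variable with finite range, independent of $x$ and of all the patterns. Let $\Phi\colon G\times G^J\to\RR$ and $u_1,\dots,u_r\colon G\to\RR$ be functions that may depend on $z$. Suppose that $Q\ge1$ and
\begin{equation}\label{eq:tame}
\EE\Bigl[\prod_{w\in S}u_j(x+a_w)^2\Bigr]\le Q\qquad\text{for all } j\in[r]\text{ and }S\subseteq J^{m^r}.
\end{equation}
Then
\[
\Bigl\lvert\EE\Bigl[\Phi(x,a)\prod_{j=1}^ru_j(x+a_j)\Bigr]\Bigr\rvert\le Q^{O_{r,m}(1)}\Bigl\lvert\EE\Bigl[\prod_{\ell\in\cL_r}\Phi(e_\ell)\Bigr]\Bigr\rvert^{1/L_r},
\]
where all expectations include an average over $z$.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being an equality. Note that \eqref{eq:tame} also holds for sets of shorter words, by padding.

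Let $X$ be the expectation on the left, and put
\[
\Psi(x,a)=\Phi(x,a)\prod_{j<r}u_j(x+a_j),\qquad Y(y)=\EE_a[\Psi(y-a_r,a)].
\]
Then $X=\EE[u_r(y)Y(y)]$ with $y$ uniform in $G$. As $m$ is even, $\abs X\le Q^{1/2}\,\EE[Y^m]^{1/m}$.

For $0\le i\le m$, let $\cA^i=[\cL_{r-1},\dots,\cL_{r-1},\{\st\},\dots,\{\st\}]_r$, with $i$ copies of $\cL_{r-1}$. Each of its lines consists of $m$ blocks. Let $X_i=\EE[\prod_{\ell\in\cA^i}\Xi_\ell(e_\ell)]$, where $\Xi_\ell=\Phi$ if the star of $\ell$ lies in one of the first $i$ blocks, and $\Xi_\ell=\Psi$ otherwise. Expanding $Y^m$ and substituting $y=x+a_r^{(1)}+\dots+a_r^{(m)}$ gives $\EE[Y^m]=X_0$. Also, $X_m$ is the expectation on the right-hand side of the lemma. Since $L_r=mL_{r-1}^m$, it suffices to show that
\begin{equation}\label{eq:step}
\abs{X_{i-1}}\le Q^{O_{r,m}(1)}\abs{X_i}^{1/L_{r-1}}\qquad(i\in[m]).
\end{equation}

In $X_{i-1}$, block $i$ has length one. Call its pattern $a$, and adjoin the patterns of all other blocks to the parameter $z$. The lines of $\cA^{i-1}$ with star in block $i$ have the form $b\,\st\,b'$, where $b,b'$ are words over $J$. Write $a_b$ and $a_{b'}$ for the contributions of these words, which are functions of the new parameter. For $j<r$, put
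\[
u_j'(y)=\prod_{b\,\st\,b'}u_j(y+a_b+a_{b'}),
\]
the product being over those lines. The integrand of $X_{i-1}$ equals $\Phi'(x,a)\prod_{j<r}u_j'(x+a_j)$, where $\Phi'$ is obtained from that integrand by changing $\Psi$ to $\Phi$ on the same lines.

The functions $u_j'$ satisfy \eqref{eq:tame} with $r-1$ in place of $r$. Indeed, for $S\subseteq J^{m^{r-1}}$, the words $bwb'$ with $w\in S$ are distinct and have a common length at most $m^r$. The induction hypothesis now gives
\[
\abs{X_{i-1}}\le Q^{O_{r,m}(1)}\Bigl\lvert\EE\Bigl[\prod_{\ell\in\cL_{r-1}}\Phi'(e_\ell)\Bigr]\Bigr\rvert^{1/L_{r-1}},
\]
where the $e_\ell$ are formed from $m^{r-1}$ new patterns. Since $G$ is abelian, substituting $e_\ell$ for $(x,a)$ in $\Phi'$ replaces a star in block $i$ by $\ell$, and it replaces the letter $r$ in block $i$ by $\ell(r)$. As $\ell$ ranges over $\cL_{r-1}$, we obtain each line of $\cA^i$ once, with the correct function attached. So the last expectation is $X_i$, which proves \eqref{eq:step}.
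\end{proof}

We shall apply Lemma~\ref{lem:holder} to unions of patterns with a common point. Let $\mu$ be a pattern distribution on $G^k$, and let $v=j_1\cdots j_q\in[k]^q$. The \emph{star} $V$ with center $v$ is the set of words in $[k]^q$ that differ from $v$ in at most one position. Let $\mu_V$ be the law of $(a_w)_{w\in V}$. The central point $y=x+a_v$ is uniform and independent of the patterns, and the other $q(k-1)$ points are
\begin{equation}\label{eq:star}
y+a^{(i)}_j-a^{(i)}_{j_i}\qquad(i\in[q],\ j\ne j_i).
\end{equation}
Concatenation embeds $V^n$ in $[k]^{qn}$. Hence each condition of Definition~\ref{def:grid} at order $qn$ for $\mu$ implies the same condition at order $n$ for $\mu_V$.

\section{Dense model theorem}\label{sec:dense}

We first introduce the norm in which $f$ will be approximated.

\begin{definition}
For $j\in[k]$ and functions $(g_i)_{i\ne j}$ on $G$, the \emph{$j$th dual function} is
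\[
y\mapsto\EE\Bigl[\prod_{i\ne j}g_i(y+a_i-a_j)\Bigr].
\]
Let $\cF$ be the set of all dual functions, for all $j$, of functions $g_i\colon G\to[0,1]$. Put $\norm h_\mu=\max_{\varphi\in\cF}\abs{\langle h,\varphi\rangle}$.
\end{definition}

\begin{lemma}[Dense model theorem]\label{lem:dense}
For every $k\ge2$ and $\e>0$ there is $n$ such that the following holds for every pattern distribution $\mu$ on $G^k$. If $f\colon G\to\RR_{\ge0}$ is $n$-bounded, then there is $\tf\colon G\to[0,1]$ with $\norm{f-\tf}_\mu\le\e$.
\end{lemma}

In~\cite{Zhao} the test functions are closed under multiplication. Here they need not be, and there is no majorant. Instead, we show that $f$ cannot be concentrated on an event determined by the other points of a pattern. The reason is that those points are shared in $\cL_r$, so they carry little information. Similar counts appear in the work of Katz and Trevisan~\cite{KT} on locally decodable codes and of Dahia~\cite{Dah} on random differences. For bipartite graphs, the link between large grid counts and upper regularity is a theme of~\cite{KLM}.

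\begin{lemma}\label{lem:onesided}
Let $J=\{0,1,\dots,r\}$ with $r\ge1$, and let $m\ge2$ be even. Suppose that $f$ is $m^r$-bounded for a pattern distribution on $G^J$. Then for all $\chi_1,\dots,\chi_r\colon G\to\{0,1\}$ and $\theta\colon\{0,1\}^r\to\{0,1\}$,
\[
\EE\bigl[(f(x+a_0)-1)\,\theta(\chi_1(x+a_1),\dots,\chi_r(x+a_r))\bigr]\le2^{(r+1)/m}-1.
\]
\end{lemma}

\begin{proof}
Let $\Phi(x,a)$ be $f(x+a_0)$ if $\theta(\chi_1(x+a_1),\dots,\chi_r(x+a_r))=1$, and $1$ otherwise. The left-hand side is $\EE[\Phi]-1$. Since $\ell\mapsto\ell(0)$ is injective on $\cL_r$,
\[
\prod_{\ell\in\cL_r}\Phi(e_\ell)=\prod_{w\in S}f(x+a_w),
\]
where $S$ is the random set of those $\ell(0)$ for which $\theta$ takes the value $1$ on $e_\ell$.

The set $S$ is determined by the bits $\chi_j(x+a_{\ell(j)})$ with $j\in[r]$ and $\ell\in\cL_r$. By Lemma~\ref{lem:lines}, there are only $rL_r/m$ such bits. So $S$ always lies in a fixed family of at most $2^{rL_r/m}$ sets. As $f\ge0$, the product is at most the sum of the corresponding products over this family. Hence
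\[
\EE\Bigl[\prod_{\ell\in\cL_r}\Phi(e_\ell)\Bigr]\le2\cdot2^{rL_r/m}.
\]
Lemma~\ref{lem:holder} with $u_j=1$ and $Q=1$ gives $\EE[\Phi]\le2^{1/L_r+r/m}$. Finally, $L_r\ge m$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
We use duality, as in \cite{Gow,RTTV}. By the minimax theorem,
\[
\min_{\tf\colon G\to[0,1]}\norm{f-\tf}_\mu=\max_\varphi\bigl(\langle f,\varphi\rangle-\EE[\varphi_+]\bigr)\le\max_\varphi\,\langle f-1,\varphi_+\rangle,
\]
where $\varphi$ ranges over the convex hull of $\cF\cup-\cF$ and $\varphi_+=\max(\varphi,0)$.

Fix such a $\varphi$. By multilinearity, $\varphi(y)$ is the expectation of
\[
X(y)=\sigma\prod_{i\ne j}\chi_i(y+a_i-a_j).
\]
Here $a$ is a sample from $\mu$, and $(\sigma,j,(\chi_i))$ is an independent random label consisting of a sign, an index, and functions $\chi_i\colon G\to\{0,1\}$. Let $Z(y)$ be the sum of $q$ independent copies of $X(y)$. For every $y$ we have $\EE\lvert Z(y)/q-\varphi(y)\rvert\le q^{-1/2}$. Since $Z(y)$ is an integer in $[-q,q]$, it follows that
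\[
\Bigl\lvert\varphi_+(y)-\frac1q\sum_{s=1}^q\PP(Z(y)\ge s)\Bigr\rvert\le q^{-1/2}.
\]

Condition on the $q$ labels, and let $j_1,\dots,j_q$ be their indices. The event $Z(y)\ge s$ is then a Boolean function of one bit at each of the $r=q(k-1)$ points \eqref{eq:star}. If $f$ is $qm^r$-bounded for $\mu$, then Lemma~\ref{lem:onesided} applies to the star with center $j_1\cdots j_q$. Averaging over the labels and over $s$, and using $\EE[f]\le2$, we get
\[
\langle f-1,\varphi_+\rangle\le2^{(r+1)/m}-1+3q^{-1/2}.
\]
Choose first $q$ and then an even $m$ so that this is at most $\e$, and take $n=qm^r$.
\end{proof}

\section{Counting lemma}\label{sec:count}

The case $m=2$ of Lemma~\ref{lem:holder} gives a substitute for the generalized von Neumann theorem.

\begin{lemma}\label{lem:vN}
Let $J=\{0,1,\dots,r\}$ and $0\le\eta\le1$. Suppose that $\nu$ satisfies the $(2^r,\eta)$-grid condition for a pattern distribution on $G^J$. If $\abs{f_j}\le1+\nu$ for all $j\in[r]$, then
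\[
\EE\Bigl[(\nu(x+a_0)-1)\prod_{j=1}^rf_j(x+a_j)\Bigr]=O_r(\eta^{1/L_r}),
\]
where $L_r$ is computed with $m=2$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:holder} with $m=2$, $u_j=f_j/\sqrt{1+\nu}$, and
\[
\Phi(x,a)=(\nu(x+a_0)-1)\prod_{j=1}^r\sqrt{1+\nu(x+a_j)}.
\]
Since $u_j^2\le1+\nu$, the grid condition gives \eqref{eq:tame} with $Q=O_r(1)$. Let $S_0=\{\ell(0):\ell\in\cL_r\}$ and $S_1=\{\ell(j):\ell\in\cL_r,\ j\in[r]\}$. By Lemma~\ref{lem:lines}, these sets are disjoint, each word of $S_0$ arises once, and each word of $S_1$ arises twice. Thus
\[
\EE\Bigl[\prod_{\ell\in\cL_r}\Phi(e_\ell)\Bigr]=\EE\Bigl[\prod_{w\in S_0}(\nu(x+a_w)-1)\prod_{w\in S_1}(\nu(x+a_w)+1)\Bigr].
\]
This is a signed sum of terms $t^S_\mu(\nu)=1+O(\eta)$. The signs sum to zero because $S_0$ is nonempty, so the expectation is $O_r(\eta)$.
\end{proof}

\begin{lemma}[Counting lemma]\label{lem:count}
For every $k\ge2$ there is $\kappa_k>0$ such that the following holds for all $\e,\eta\in[0,1]$ and every pattern distribution $\mu$ on $G^k$. Suppose that $\nu$ satisfies the $(2^{2k-1},\eta)$-grid condition. For each $j\in[k]$, let $\nu_j$ be either $\nu$ or the constant $1$, and suppose that $0\le f_j\le\nu_j$, $0\le\tf_j\le1$, and $\norm{f_j-\tf_j}_\mu\le\e$. Then
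\[
t_\mu(f_1,\dots,f_k)-t_\mu(\tf_1,\dots,\tf_k)=O_k((\e+\eta)^{\kappa_k}).
\]
\end{lemma}

\begin{proof}
We follow the densification strategy of~\cite{CFZ}. Call a quantity \emph{small} if it is $O_k((\e+\eta)^\kappa)$ for some $\kappa>0$ depending only on $k$. We use induction on the number of $j$ with $\nu_j\ne1$. If there are none, then replacing $f_j$ by $\tf_j$ one index at a time changes the count by at most $k\e$.

Otherwise we may assume that $\nu_1=\nu\ne1$. Let $F$, $\tF$, and $\nu'$ be the first dual functions of $(f_j)_{j\ne1}$, $(\tf_j)_{j\ne1}$, and $(\nu_j)_{j\ne1}$. For every $g\colon G\to[0,1]$, the quantity
\[
\langle g,F-\tF\rangle=t_\mu(g,f_2,\dots,f_k)-t_\mu(g,\tf_2,\dots,\tf_k)
\]
is small by induction. Hence $\norm{F-\tF}_1$ is small.

By \eqref{eq:star} with $q=1$ and $q=2$, both $\EE[\nu']$ and $\EE[\nu'^2]$ are of the form $t_\mu^S(\nu)$. So $\norm{\nu'-1}_2^2\le3\eta$. Put $F_1=\min(F,1)$. Since $0\le F\le\nu'$ and $0\le\tF\le1$, we have pointwise
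\[
0\le F-F_1\le\abs{\nu'-1},\qquad(F_1-\tF)^2\le\lvert F-\tF\rvert.
\]
Hence $\norm{F-\tF}_2$ is small.

Now write
\[
t_\mu(f_1,\dots,f_k)-t_\mu(\tf_1,\dots,\tf_k)=\langle f_1,F-\tF\rangle+\langle f_1-\tf_1,\tF\rangle.
\]
The last term has absolute value at most $\e$, as $\tF\in\cF$. For the other term, Cauchy--Schwarz gives
\[
\langle f_1,F-\tF\rangle^2\le\EE[\nu]\,\bigl(\norm{F-\tF}_2^2+\langle\nu-1,(F-\tF)^2\rangle\bigr).
\]
The inner products of $\nu-1$ with $F^2$, $F\tF$, and $\tF^2$ are counts for the star with center $11$, with $\nu-1$ placed at the center. This star has $2k-2$ other points, and $\nu$ satisfies the $(2^{2k-2},\eta)$-grid condition for it. So all three inner products are small by Lemma~\ref{lem:vN}.
\end{proof}

\section{Proof of the relative Szemer\'edi theorem}\label{sec:relsz}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $n$ from Lemma~\ref{lem:dense}. By (ii), there is $\tf\colon G\to[0,1]$ with $\norm{f-\tf}_\mu\le\e$. The constant $1$ lies in $\cF$, so the means of $f$ and $\tf$ differ by at most $\e$. By (i), Lemma~\ref{lem:count} applies to $f/K$ and $\tf/K$. It gives
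\[
t_\mu(f)-t_\mu(\tf)=O_k(K^k(\e+\eta)^{\kappa_k}),
\]
where we may assume that $\kappa_k\le1$.

If $\EE[f]\ge\delta$, then there is $g\colon G\to[0,1]$ with $\EE[g]\ge\delta$ and $\norm{g-\tf}_1\le\e$. So $t_\mu(\tf)\ge t_\mu(g)-k\e\ge c_\mu(\delta)-k\e$. This proves \eqref{eq:main} for a suitable $C_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:subgroup}]
Choose $\e\le1$ with $C_k(2\e)^{\kappa_k}\le\gamma$. Let $n=\max(n(k,\e),2^{2k-1})$ and $s_0=k^n$. The function $\nu=d\,1_H$ is the sum of the $d$ multiplicative characters that are trivial on $H$. For distinct $h_1,\dots,h_s\in\FF_p$, Weil's bound~\cite[Ch.~11]{IK} says that $\EE[\prod_i\chi_i(x+h_i)]=O_s(p^{-1/2})$ unless all the characters $\chi_i$ are principal. Together with \eqref{eq:distinct}, this shows that $\nu$ satisfies the $(n,\eta)$-grid condition with
\[
\eta=O_{s_0}\bigl(d^{s_0}(p^{-1/2}+\rho(\mu))\bigr).
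\]
Since $1/p\le\rho(\mu)\le d^{-C}$ and $d\ge2$, we have $\eta\le\e$ for large $C$. Apply Theorem~\ref{thm:main} to $f=d\,1_A$ with $K=1$.
\end{proof}

\section{Application to the primes}\label{sec:primes}

We quote two results. The first is the fundamental lemma of sieve theory; see \cite[Fundamental Lemma~6.3]{IK}.

\begin{lemma}\label{lem:sieve}
Let $I$ be an interval of integers, and let $D\ge z\ge2$. For each prime $p\le z$, remove from $I$ some $\omega_p\le\min(s,p/2)$ residue classes modulo $p$. The number of integers that remain is
\[
\abs I\prod_{p\le z}\Bigl(1-\frac{\omega_p}p\Bigr)\bigl(1+O_s(e^{-\log D/\log z})\bigr)+O_s(D\log^sD).
\]
\end{lemma}

The second is Bienvenu's extension \cite[Thm.~1.3]{Bie} of the Green--Tao--Ziegler theorem. We write $\Lambda$ for the von Mangoldt function.

\begin{theorem}\label{thm:Bie}
Fix $d$, $t$, and $B'$. Let $\psi_1,\dots,\psi_t\colon\ZZ^d\to\ZZ$ be nonconstant affine-linear forms with pairwise nonproportional linear parts and with coefficients of absolute value at most $\log^{B'}N$. Suppose that
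\[
\beta_p=\Bigl(\frac p{p-1}\Bigr)^t\,\PP_{y\in\ZZ_p^d}\bigl(p\nmid\psi_1(y)\cdots\psi_t(y)\bigr)
\]
is nonzero for all primes $p$. Let $\Omega\subseteq[-N,N]^d$ be a convex body of volume at least $N^d/\log^{B'}N$ on which all the forms are positive. Then, uniformly in the forms and in $\Omega$,
\[
\sum_{y\in\Omega\cap\ZZ^d}\prod_{i=1}^t\Lambda(\psi_i(y))=(1+o(1))\operatorname{vol}(\Omega)\prod_p\beta_p.
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:primes}]
Put $P=\log\log N$, so that $W=\prod_{p\le P}p=(\log N)^{1+o(1)}$. We consider only those $r\le R$ for which
\begin{equation}\label{eq:r}
\sum_{p\mid r,\ p>P}\frac1p\le P^{-1/2}.
\end{equation}
The left-hand side has mean $O(1/P)$, so this excludes $o(R)$ values. It does not exclude $r=1$.

\medskip\noindent\emph{The group.}
Let $M=(1+o(1))N/W$ be the least prime exceeding $N/W$. Let $U=(\ZZ/W\ZZ)^\times$ and $G=\ZZ_M\times U$. We identify $(y,b)\in G$ with the integer $Wy+b$, where $y\in[M]$ and $b\in[W]$. Let $\mu_r$ be the pattern distribution that translates the first coordinate by $ra_1,\dots,ra_k$ and fixes the second.

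Put $\delta''=(\delta+\delta')/2$. If $g\colon G\to[0,1]$ has mean at least $\delta''$, then $g(\cdot,b)$ has mean at least $\delta$ for at least a $\delta''-\delta$ proportion of $b\in U$. Multiplication by $r$ is an automorphism of $\ZZ_M$, so
\begin{equation}\label{eq:gamma}
c_{\mu_r}(\delta'')\ge\gamma':=(\delta''-\delta)\gamma.
\end{equation}

\medskip\noindent\emph{The weights.}
Fix $u\ge2$, and put $z=N^{1/u}$. Let $\lambda$ equal $\frac{\phi(W)}W\log N$ on the primes greater than $\sqrt N$, and $0$ elsewhere. Let $\nu$ equal $\prod_{P<p\le z}(1-1/p)^{-1}$ on the integers with no prime factor up to $z$, and $0$ elsewhere. By Mertens' theorem, $\lambda\le u\nu$ and $\lambda,\nu\le\log N$ for large $N$.

Fix $n$, and suppose that $C>k^n$. Let $I$ be the set of integers in $[M/\log^CN,\ M-M/\log^CN]$. For $s\le k^n$ and distinct integers $h_1,\dots,h_s$ with $\abs{h_i}\le n\log^BN$, put
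\[
T_r(F;h)=\EE\Bigl[\prod_{i=1}^sF(W(y+rh_i)+b)\Big\vert y\in I,\ b\in U\Bigr].
\]
By the choice of $R$ we have $\abs{rh_i}=o(M/\log^CN)$, so $y+rh_i\in[M]$ for all $y\in I$.

Let $S\subseteq[k]^n$ and $0\le F\le\log N$. By \eqref{eq:distinct}, the probability that $y\notin I$ or that two of the $a_w$ coincide is $O(\log^{-C}N)$. As $\abs S<C$, we get
\begin{equation}\label{eq:reduce}
t^S_{\mu_r}(F)=\EE\bigl[T_r(F;(a_w)_{w\in S})\,\big\vert\text{ the $a_w$ are distinct}\bigr]+o(1).
\end{equation}
In particular, if $F$ is supported on $A$ and $t_{\mu_r}(F)\ge\gamma'/2$, then $A$ contains an $r$-dilate.

\medskip\noindent\emph{The grid condition for $\nu$.}
The integer $\Delta=\prod_{i<j}\abs{h_i-h_j}$ is at most $\log^{O(1)}N$. So it has $O(P/\log P)$ prime factors greater than $P$, and
\begin{equation}\label{eq:Delta}
\sum_{p\mid\Delta,\ p>P}\frac1p=o(1).
\end{equation}
For $p>P$, the factor $(1-\omega_p(rh)/p)(1-1/p)^{-s}$ is $1+O_s(1/p)$, and it is $1+O_s(1/p^2)$ if $p\nmid r\Delta$. By \eqref{eq:r} and \eqref{eq:Delta}, the product of these factors over any set of primes greater than $P$ is $1+o(1)$.

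Lemma~\ref{lem:sieve} with $D=\sqrt N$ now gives $T_r(\nu;h)=1+O_s(e^{-u/2})+o(1)$. By \eqref{eq:reduce}, for large $N$,
\begin{equation}\label{eq:nu}
\nu\text{ satisfies the $(n,\,O_{k,n}(e^{-u/2}))$-grid condition for }\mu_r.
\end{equation}

\medskip\noindent\emph{Part} (a).
Choose $\e\le1$ with $C_k(2\e)^{\kappa_k}\le\gamma'/2$, and take $n=\max(n(k,\e),2^{2k-1})$ and $C>k^n$. Let $A$ be the given set, and let $f=\nu1_A$. Lemma~\ref{lem:sieve} with $s=1$ and Mertens' theorem give $\EE[f]\ge\delta'-O(e^{-u/2})-o(1)$. Take $u=u_0$ so large that $\EE[f]\ge\delta''$ and the error in \eqref{eq:nu} is at most $\e$. Theorem~\ref{thm:main} with $K=1$ and \eqref{eq:gamma} give $t_{\mu_1}(f)\ge\gamma'/2$.

\medskip\noindent\emph{Reduction for parts} (b) \emph{and} (c).
Set $C_0=1$ in part (b). Let $A$ be the given set of primes, and let $f=\lambda1_A/C_0$. Then $f\le u\nu$ and $\EE[f]\ge\delta'-o(1)\ge\delta''$. At order $2^{2k-1}$, the error in \eqref{eq:nu} is $\eta=O_k(e^{-u/2})$. So we can choose $u$, and then $\e$, such that $\e,\eta\le1$ and
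\[
C_ku^k(\e+\eta)^{\kappa_k}\le\gamma'/2.
\]
Take $n=\max(n(k,\e),2^{2k-1})$, and increase $C$ if necessary so that $C>k^n$. By Theorem~\ref{thm:main} with $K=u$ and \eqref{eq:gamma}, it remains to show that $\lambda/C_0$ is $n$-bounded for $\mu_r$. This condition does not involve $A$.

\medskip\noindent\emph{Part} (b).
Fix $b$ and $h$, and put $Y_r=\EE[\prod_i\lambda(W(y+rh_i)+b)\vert y\in I]$. We compute the first two moments of $Y_r$, averaged over all $r\le R$. For the first, apply Theorem~\ref{thm:Bie} to the $s$ forms $W(y+rh_i)+b$ in the variables $(y,r)$. For the second, adjoin the $s$ forms $W(y'+rh_i)+b$ with a new variable $y'\in I$.

In both cases, if $t$ is the number of forms, then $\beta_p=(p/(p-1))^t$ for $p\le P$. For $p>P$ we have $\beta_p=1+O(1/p)$, and $\beta_p=1+O(1/p^2)$ if $p\nmid\Delta$. By \eqref{eq:Delta}, $\prod_p\beta_p=(1+o(1))(W/\phi(W))^t$. All values of the forms are $N^{1+o(1)}$, and proper prime powers contribute negligibly. So both moments of $Y_r$ are $1+o(1)$.

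It follows that $\abs{T_r(\lambda;h)-1}$ has mean $o(1)$ over $r\le R$, uniformly in $h$. By \eqref{eq:reduce} and Markov's inequality, all but $o(R)$ values of $r$ satisfy $t^S_{\mu_r}(\lambda)\le2$ for every $S\subseteq[k]^n$.

\medskip\noindent\emph{Part} (c).
Our estimate for the local factors gives $\mathfrak S(Wh)=(1+o(1))(W/\phi(W))^{s-1}$. Apply $\mathrm{UB}(C_0)$ to the shifts $Wh_i$, with $W(M+1)$ in place of $N$. This gives $T_1(\lambda;h)\le C_0^s+o(1)$. By \eqref{eq:reduce}, $\lambda/C_0$ is $n$-bounded for $\mu_1$.
\end{proof}

\section{Necessity of the hypotheses}\label{sec:ex}

Both examples have $k=2$. The first shows that no grid condition of fixed order can replace hypothesis (ii) of Theorem~\ref{thm:main}.

\begin{example}
Fix $n\ge1$, put $m=n+1$, and let $N\to\infty$. Write the elements of $G=\FF_2^m\times\ZZ_N^m$ as $(\xi,y)$. Choose $l\in[m]$ uniformly. Then choose $d$ uniformly among the elements with $\xi_l=1$ and with $y_i=0$ for all $i\ne l$. Let $\mu$ be the law of $(0,d)$.

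For each $l$, independently, let $u_l\colon\ZZ_N^m\to\FF_2$ be uniformly random among the functions that do not depend on $y_l$. Put
\[
h(\xi,y)=(-1)^{\sum_l(\xi_l+u_l(y))},\qquad A=\{(\xi,y):\xi_l=u_l(y)\text{ for all }l\},
\]
and let $\nu=1+h$ and $f=2\cdot1_A$. Then $f\le\nu$ and $\EE[f]=2^{-n}$. A step of type $l$ changes $\xi_l$ but not $u_l(y)$, so $t_\mu(f)=0$.

Let $S\subseteq[2]^n$ be nonempty, and expand $t_\mu^S(h)^2$ as an average over two independent grids. Some type $l$ is not used by the $n$ steps of the first grid. With probability $1-O_n(1/N)$, the $y$-parts of its points, with coordinate $l$ deleted, differ from each other and from those of the second grid. In that case the average over $u_l$ vanishes. So $t^S_\mu(h)^2$ has expectation $O_n(1/N)$. Hence for some choice of the $u_l$, the function $\nu$ satisfies the $(n,o(1))$-grid condition.

Now let $g\colon G\to[0,1]$ have mean at least $2^{-n}$. For $\beta\in\FF_2$, let $g_l(\beta,y)$ be the average of $g$ over the points $(\xi,y')$ with $\xi_l=\beta$ and $y'_i=y_i$ for $i\ne l$. Then $t_\mu(g)$ is the average over $l$ of $\tau_l=\EE_y[g_l(0,y)g_l(1,y)]$. Let $v_l(y)$ be a value of $\beta$ that maximizes $g_l(\beta,y)$. The mass of $g$ on $\{\xi_l\ne v_l(y)\}$ is at most $\frac12\sqrt{\tau_l}$, and the set where $\xi_l=v_l(y)$ for all $l$ has density $2^{-m}$. Therefore
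\[
2^{-n}\le2^{-m}+\frac12\sum_l\sqrt{\tau_l}\le2^{-m}+\frac m2\sqrt{t_\mu(g)}.
\]
So $c_\mu(2^{-n})\ge4^{-n}/m^2$ for every $N$, whereas $t_\mu(f)=0$.
\end{example}

The second example shows that hypothesis (i) cannot be dropped. It adapts the tensor power construction of Sah, Sawhney, Tidor, and Zhao~\cite{SSTZ}.

\begin{example}
Let $G=\{\pm1\}^N$, written multiplicatively, and let $\alpha=N^{-1/3}$. Let $\mu$ be the law of $(1,d)$, where the coordinates of $d$ are independent with mean $-\alpha$. Put $f(y)=\prod_i(1+\alpha y_i)$. For fixed $n$ and $S\subseteq[2]^n$, let $e(S)$ be the number of pairs of words in $S$ that differ in exactly one position. Expanding in each coordinate gives
\[
t^S_\mu(f)=\bigl(1-e(S)\alpha^3+O_n(\alpha^4)\bigr)^N=e^{-e(S)}+o(1).
\]
So $f$ is $n$-bounded once $N$ is large. However, $\EE[f]=1$ and $t_\mu(f)=e^{-1}+o(1)$, while $c_\mu(1)=1$.
\end{example}

\end{document}
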